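# $\ell_0$-penalized likelihood for directed acyclic graphs: an oracle inequality for all sub-Gaussian distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\ell_0$-penalized Gaussian likelihood estimator of a directed acyclic graph (DAG) when the order of the $p$ variables is unknown and $p$ may far exceed the sample size $n$. The observations may have any sub-Gaussian distribution. We assume neither independent errors nor that a sparse DAG is correct, and we place no condition on eigenvalues or edge weights. For any penalty of order at least $\log p/n$ per edge, the selected graph minimizes the penalized Stein loss up to a factor $1+\varepsilon$. If the covariance matrix is represented by an admissible DAG with $s_0$ edges, the estimator has at most $(1+\varepsilon)s_0$ edges and attains the Gaussian rate $(s_0\log p+p)/n$. The result contains the main theorem of van de Geer and Bühlmann (2013). Sub-Gaussian tails are necessary for it, even when the variables are independent.

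## 1. Introduction

A common way to estimate a DAG is to maximize the Gaussian likelihood minus a multiple of the number of edges. This criterion depends on the data only through the empirical covariance matrix, so it can be applied whatever their distribution. We ask what it achieves when the data are not Gaussian and a sparse DAG is only an approximation.

The basic high-dimensional result is Theorem 3.1 of van de Geer and Bühlmann (2013). It concerns Gaussian data whose sparsest DAG has $s_0$ edges. With a penalty $\lambda^2\asymp(\log p/n)(p/s_0\vee1)$, the estimator has of order $s_0$ edges and squared Frobenius error of order $(s_0+p)\log p/n$. The theorem requires bounded variances and a lower bound on the eigenvalues. It also requires, for each of the $p!$ orders, that the corresponding DAG has small in-degrees and that a fixed proportion of its edges are strong (the beta-min condition).

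We remove these assumptions and replace Gaussianity by a tail bound on linear combinations of the variables. The only other condition is a limit on the in-degree of the graphs searched, of the same order $n/\log p$ as before.

### 1.1. Relation to other work

Section 5.1 of van de Geer and Bühlmann (2013) sketches a sub-Gaussian extension that retains their other conditions. Aragam, Amini and Zhou (2015, 2019) obtain deviation bounds and support recovery for penalized least squares with Gaussian data. Xu, Taeb, Küçükyavuz and Shojaie (2024) study a mixed-integer formulation of the Gaussian likelihood estimator. Beta-min conditions over all orders remain in use; see Chang and Taskin (2026).

The closest oracle inequality is that of Verzelen (2010), who treats Gaussian data with a *known* order, in Kullback–Leibler loss and without eigenvalue conditions. The problem then separates into $p$ regressions. For unknown Gaussian trees, Kullback–Leibler rates are given by Wang, Gao, Tai, Aragam and Bhattacharyya (2024).

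With an unknown order, the errors of the $p$ regressions must cancel when two graphs are compared. This concerns quadratic forms of high rank, for which a general sub-Gaussian vector does not satisfy the Hanson–Wright inequality. We overcome this using the convex comparison theorem of van Handel (2025), which builds on work of Talagrand and of J. Liu, and a coupling of Hua, Song and Tudose (2026). Our main new tool is an entropy inequality for Gaussian matrices, Theorem 6.1. Its proof draws on Maurey's sampling method and on the entropy telescoping used in pinning arguments [Montanari (2008); Raghavendra and Tan (2012)].

## 2. The setting and the estimator

The rows of the $n\times p$ matrix $X$, $p\ge2$, are independent copies of a centered vector $x$ with nonsingular covariance matrix $\Sigma_0$. Write $\Sigma_n=X^TX/n$, $\sigma_j^2=(\Sigma_0)_{jj}$ and $\|u\|_{\Sigma_0}^2=u^T\Sigma_0u$.

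A DAG $D$ is specified by its parent sets $S_1,\dots,S_p$ and has $|D|=\sum_j|S_j|$ edges. A model on $D$ is a pair $(B,\Omega)$, where the $j$th column $\beta_j$ of $B$ is supported on $S_j$ and $\Omega=\operatorname{diag}(\omega_j^2)$ is positive definite. Its precision matrix is
$$\Theta(B,\Omega)=(I-B)\Omega^{-1}(I-B)^T.$$
We use the Stein loss
$$\mathcal K(\Theta)=\operatorname{tr}(\Theta\Sigma_0)-\log\det(\Theta\Sigma_0)-p.$$
This is the excess risk for the Gaussian likelihood. For Gaussian data it is twice the Kullback–Leibler divergence.

Let $\beta_{j,S}$ and $\omega_{j,S}^2$ be the coefficients and residual variance in the population least squares regression of $x_j$ on $x_S$. Their empirical versions are $\hat\beta_{j,S}$ and $\hat\omega^2_{j,S}$. The parameters $(\beta_{j,S_j},\omega^2_{j,S_j})$ minimize the loss among models on $D$. We call the resulting precision matrix $\Theta_D$ and put
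$$\mathcal K_D=\mathcal K(\Theta_D)=\sum_j\log\omega^2_{j,S_j}-\log\det\Sigma_0.$$

### 2.1. The $\ell_0$-penalized estimator

Let $\mathcal D$ be the set of DAGs with in-degrees at most $d$. The estimator $(\hat B,\hat\Omega)$ minimizes
$$\operatorname{tr}(\Theta\Sigma_n)-\log\det\Theta+\lambda^2\#\{(k,j):\beta_{kj}\ne0\},\qquad\Theta=\Theta(B,\Omega),$$
over models on graphs in $\mathcal D$. Equivalently, it is the least squares fit on
$$\hat D\in\arg\min_{D\in\mathcal D}\Big\{\sum_j\log\hat\omega^2_{j,S_j}+\lambda^2|D|\Big\}.\tag{2.1}$$
Put $\hat\Theta=\Theta(\hat B,\hat\Omega)$ and $\hat s=|\hat D|$.

### 2.2. The order of the variables

Given an order $\pi$, regressing each variable on all its predecessors gives a model $(\tilde B_0(\pi),\tilde\Omega_0(\pi))$ with precision matrix $\Sigma_0^{-1}$. Denote its parameters by $\tilde\beta_j$ and $\tilde\omega_j^2$. For every model $(B,\Omega)$ compatible with $\pi$, Pythagoras' theorem gives
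$$\mathcal K(\Theta(B,\Omega))=\sum_j\Big\{\frac{\|\beta_j-\tilde\beta_j\|^2_{\Sigma_0}}{\omega_j^2}+\varphi\Big(\frac{\tilde\omega_j^2}{\omega_j^2}\Big)\Big\},\qquad\varphi(a)=a-1-\log a.\tag{2.2}$$

Let $s_0$ be the smallest number of edges of $\tilde B_0(\pi)$ over all $\pi$. We write $(\tilde B_0,\tilde\Omega_0)$ for the representation in any order compatible with $\hat D$, and $\tilde s$ for its number of edges.

## 3. Conditions and main result

**Condition 3.1.** For some $\kappa\ge1$, we have $\mathbb P(|u^Tx|>t)\le2\exp(-t^2/2\kappa^2)$ whenever $\|u\|_{\Sigma_0}=1$ and $t\ge0$.

**Condition 3.2.** $1\le d\le\alpha n/\log p$.

Define the oracle value and the error in the marginal variances by
$$\mathcal O_\lambda=\min_{D\in\mathcal D}\{\mathcal K_D+\lambda^2|D|\},\qquad\nu_n=\sum_j\big((\Sigma_n)_{jj}/\sigma_j^2-1\big)^2.$$

**Theorem 3.1.** *Let $0<\varepsilon<1$ and $\kappa\ge1$. There are positive constants $\alpha$ and $C_0$, depending only on $\varepsilon$ and $\kappa$, with the following property. Assume Conditions 3.1 and 3.2 and take $\lambda^2\ge C_0\log p/n$. Then, with probability at least $1-p^{-5}$,*
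$$\mathcal K_{\hat D}+\lambda^2\hat s\le(1+\varepsilon)\mathcal O_\lambda,\tag{3.1}$$
$$\mathcal K(\hat\Theta)+\lambda^2\hat s\le(1+\varepsilon)\mathcal O_\lambda+2\nu_n,\tag{3.2}$$
*and $\nu_n\le C_0p\log p/n$. For each $t\ge1$, these statements and $\nu_n\le C_0pt/n$ hold together with probability at least $1-p^{-5}-e^{-t}$.*

To pass to the Frobenius norm, let $\sigma_0^2=\max_j\sigma_j^2$ and let $\Lambda_{\min}^2$ be the smallest eigenvalue of $\Sigma_0$.

**Corollary 3.1.** *Suppose in addition that $\Sigma_0^{-1}$ has a representation with $s_0$ edges on a graph in $\mathcal D$. On the event of Theorem 3.1, $\hat s\le(1+\varepsilon)s_0$ and*
$$\frac{\Lambda_{\min}^2}{2\sigma_0^2}\|\hat B-\tilde B_0\|_F^2+\frac1{8\sigma_0^4}\|\hat\Omega-\tilde\Omega_0\|_F^2\le(1+\varepsilon)\lambda^2s_0+2\nu_n.$$
*If, moreover, at least $(1-\eta_1)\tilde s$ entries of $\tilde B_0$ exceed $\lambda\sigma_0/(\Lambda_{\min}\sqrt\varepsilon)$ in absolute value, where $0\le\eta_1<1$, then*
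$$\hat s\ge(1-\eta_1-2\varepsilon)s_0,\qquad s_0\le\tilde s\le\frac{1+\varepsilon}{1-\eta_1}s_0.$$

**Remark 3.1.** The choice $\lambda^2\asymp(\log p/n)(p/s_0\vee1)$ recovers Theorem 3.1 of van de Geer and Bühlmann (2013). The choice $\lambda^2\asymp\log p/n$ needs no knowledge of $s_0$. At any fixed confidence level below $1-p^{-5}$, it improves their rate to $(s_0\log p+p)/n$.

**Remark 3.2.** The proof of Theorem 3.1 applies unchanged if (2.1) and $\mathcal O_\lambda$ are both restricted to a fixed subcollection of $\mathcal D$.

## 4. A discussion of the conditions

### 4.1. The covariance matrix

Conditions imposed on all orders exclude simple models. Consider a complete binary Gaussian tree with unit variances and the same nonzero correlation along every edge. By symmetry, the regression of the root on the leaves has $(p+1)/2$ nonzero coefficients. The requirement that every order has in-degrees $O(n/\log p)$ therefore fails when $p\gg n$. Corollary 3.1 covers this model with $d=1$.

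### 4.2. The tails

Condition 3.1 permits arbitrary dependence. For example, $x$ may be a standard Gaussian vector times an independent scalar whose square is uniform on $\{1/2,3/2\}$. Then $\|x\|^2$ has fluctuations of order $p$, compared with $\sqrt p$ in the Gaussian case. The tail requirement itself cannot be relaxed.

**Proposition 4.1.** *Let the entries of $X$ be i.i.d. from a law with mean zero and variance one that is not sub-Gaussian. For all $\alpha,C_0>0$, there is a sequence of pairs $(n,p)$ with $\log p\le\alpha n$ along which (3.1) fails with probability tending to one, for $d=1$ and $\lambda^2=C_0\log p/n$.*

### 4.3. The rate

The rate is already optimal for Gaussian data with a known order. Lower bounds of this kind are due to Verzelen (2010); we include a version suited to our setting.

**Proposition 4.2.** *Let $d$ and $s$ be integers with $1\le d\le\min(\sqrt p,n/\log p)$ and $0\le s\le dp/2$. For every estimator, the supremum of $\mathbb E\mathcal K(\hat\Theta)$ over Gaussian models on graphs in $\mathcal D$ with at most $s$ edges is at least $c(s\log p+p)/n$, where $c>0$ is universal.*

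## 5. Conclusions

For every sub-Gaussian distribution, the penalized Gaussian likelihood balances fit and sparsity nearly as well as its population version. Neither the unknown order nor the departure from Gaussianity changes the rate.

Our bounds do not identify a causal graph, which requires further assumptions, and we have not optimized the constants. We do not know whether a robust criterion can attain (3.1) under finite moments alone.

## 6. Proofs

### 6.1. A brief outline of the proofs

We write $\langle A,B\rangle=\operatorname{tr}(A^TB)$ and use $\|\cdot\|$ for the Euclidean or Frobenius norm. Constants $C$ are universal, constants with a subscript depend only on that subscript, and both may change from line to line. Put $\phi(A)=\operatorname{tr}\varphi(A)$. We often use
$$\min\{(a-1)^2,|a-1|\}\le4\varphi(a),\qquad a>0.\tag{6.1}$$

The vectors $v_{j,S}=\Sigma_0^{1/2}(e_j-\beta_{j,S})/\omega_{j,S}$ have unit length, and
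$$A_D:=\Sigma_0^{1/2}\Theta_D\Sigma_0^{1/2}=\sum_jv_{j,S_j}v_{j,S_j}^T,\qquad\operatorname{tr}A_D=p,\qquad\phi(A_D)=\mathcal K_D.$$
Let $D^*$, with parent sets $S_j^*$, attain $\mathcal O_\lambda$. Put $\xi_D(W)=\langle A_{D^*}-A_D,W\rangle$ and $W_X=\Sigma_0^{-1/2}\Sigma_n\Sigma_0^{-1/2}$. We work on the sets
$$\mathcal T_1=\big\{|u^T(\Sigma_n-\Sigma_0)u|\le\lambda_1\sqrt k\,\|u\|^2_{\Sigma_0}\text{ for all $k$-sparse $u$ and all }k\le d+1\big\},$$
$$\mathcal T_2=\big\{\xi_D(W_X)\le\delta_0(\mathcal K_D+\mathcal K_{D^*})+\lambda_2^2(|D|+|D^*|)\text{ for all }D\in\mathcal D\big\}.$$

Section 6.2 derives the results on these sets, and Section 6.3 treats $\mathcal T_1$. The main work concerns $\mathcal T_2$. Even for Gaussian data a direct union bound is insufficient, because $A_D$ may have large eigenvalues while $|D|\log p\gg n$. Section 6.4 exploits the fact that directions with eigenvalue about $\theta$ can be recovered from a fraction about $1/\theta$ of the nodes. The information costs of these fractions telescope over the scales $\theta$. Section 6.5 transfers the bound to sub-Gaussian data.

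### 6.2. Bounds on a subset of the probability space

**Lemma 6.1.** *Let $\delta_0=\varepsilon/5$ and $\lambda_1\sqrt{d+1}\le1/4$. Suppose $C\lambda_1^2+\lambda_2^2\le\delta_0\lambda^2$ for a sufficiently large universal $C$. Then (3.1), (3.2) and the conclusions of Corollary 3.1 hold on $\mathcal T_1\cap\mathcal T_2$.*

*Proof.* Fix $j$ and $S$, omit these subscripts, and put $h=\lambda_1\sqrt{|S|+1}$. Take a $\Sigma_0$-orthonormal basis of $\mathbb R^{S\cup\{j\}}$ consisting of $(e_j-\beta)/\omega$ and a basis of $\mathbb R^S$. In it the quadratic form $\Sigma_n$ has matrix
$$\begin{pmatrix}1+z&y^T\\y&E\end{pmatrix},\qquad|z|,\ \|y\|,\ \|E-I\|_{\rm op}\le h,$$
where $1+z=v^TW_Xv$. Thus $\hat\omega^2/\omega^2=1+z-y^TE^{-1}y\in[2/3,5/4]$ and $\|\hat\beta-\beta\|_{\Sigma_0}/\omega=\|E^{-1}y\|$. It follows that
$$\Big|\log\frac{\hat\omega^2}{\omega^2}-z\Big|\le Ch^2,\qquad\frac{\|\hat\beta-\beta\|_{\Sigma_0}^2}{\hat\omega^2}+\varphi\Big(\frac{\omega^2}{\hat\omega^2}\Big)\le Ch^2.\tag{6.2}$$

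Compare $\hat D$ and $D^*$ in (2.1). Nodes with equal parent sets cancel. At every other node, $|\hat S_j|+|S_j^*|+2\le3(|\hat S_j|+|S_j^*|)$. Hence
$$\mathcal K_{\hat D}+\lambda^2\hat s\le\mathcal O_\lambda+\xi_{\hat D}(W_X)+C\lambda_1^2(\hat s+|D^*|).$$
On $\mathcal T_2$, the left side is therefore at most $(1+\delta_0)\mathcal O_\lambda/(1-\delta_0)$.

The difference $\mathcal K(\hat\Theta)-\mathcal K_{\hat D}$ is the sum over nodes of the second expression in (6.2). Nodes with parents contribute at most $C\lambda_1^2\hat s\le\delta_0\lambda^2\hat s$. The others contribute at most $2\nu_n$. Since $(1+\delta_0)^2/(1-\delta_0)\le1+\varepsilon$, we obtain (3.1) and (3.2).

In the corollary, $\mathcal O_\lambda\le\lambda^2s_0$. The Frobenius bound follows from (2.2), $\hat\omega_j^2\le2\sigma_0^2$ and $\varphi(a)\ge(a-1)^2/\{2(a\vee1)^2\}$.

Finally, apply (2.2) to $\Theta_{\hat D}$. Each entry of $\tilde B_0$ that exceeds the stated threshold and is absent from $\hat D$ contributes at least $\lambda^2/\varepsilon$. Thus $(1-\eta_1)\tilde s\le\hat s+\varepsilon\mathcal K_{\hat D}/\lambda^2$. Combine this with (3.1) and $\tilde s\ge s_0$. $\square$

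### 6.3. The set $\mathcal T_1$

For a support of size $k$, the $\Sigma_0$-unit sphere has a $1/4$-net with at most $9^k$ points. Apply Bernstein's inequality to the sub-exponential variables $(u^Tx)^2$, and sum over nets and supports. For small $\alpha$ this gives
$$\mathbb P(\mathcal T_1)\ge1-p^{-6},\qquad\lambda_1=C_\kappa\sqrt{\log p/n}.\tag{6.3}$$

### 6.4. An entropy inequality for Gaussian matrices

We denote entropy by $\mathsf H$ and mutual information by $\mathsf I$. Throughout this subsection, $V=(v_1,\dots,v_p)$ is a random invertible $p\times p$ matrix with unit columns and finitely many possible values. Put
$$A=VV^T,\qquad\Phi=\mathbb E\phi(A),\qquad\mathcal H=1+\sum_j\mathsf H(v_j),$$
and let $a_1\ge\dots\ge a_p$ be the eigenvalues of $A$.

**Theorem 6.1.** *Let $G$ be an $n\times p$ standard Gaussian matrix, with an arbitrary joint distribution with $V$, and let $W=G^TG/n$. If $n\ge2\log p$ and $0<\eta\le1/10$, then*
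$$\mathbb E\langle I-A,W\rangle\le C\eta\Phi+C_\eta\mathcal H/n.$$

We need two lemmas. For $0<q\le1/2$, draw disjoint sets $J,J'\subset\{1,\dots,p\}$, independently of everything else. Each index, independently of the others, goes to $J$ with probability $q$ and to $J'$ with probability $q$. For a random element $Y$, define
$$c_q(Y)=\mathsf I(V_J;V_{J'}\mid J,J',Y),$$
and write $c_q$ when $Y$ is constant. Let $q_i=2^{-i-1}$ for $i\ge0$.

**Lemma 6.2.**

(i) $\sum_{i\ge0}c_{q_i}(Y)/q_i\le2\mathcal H$.

(ii) $c_q(Y,Y')\le c_q(Y)+\mathsf I(Y';V\mid Y)$.

(iii) *Let $Z=Z(V,Y)$ and $\hat Z=\hat Z(J,V_J,Y)$ be matrices. On an extended probability space there is a matrix $Z^\circ$, with values in the range of $\hat Z$, such that*
$$\mathbb E\|Z^\circ-Z\|^2\le9\,\mathbb E\|\hat Z-Z\|^2,\qquad\mathsf I(Z^\circ;V\mid Y)\le c_q(Y).$$
*Given $(V,Y)$, it is independent of all variables introduced earlier.*

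*Proof.* Put $h(q)=\mathsf H(V_J\mid J,Y)\le q\mathcal H$. Then $c_q(Y)=2h(q)-h(2q)$, so the sum in (i) telescopes. Part (ii) follows from the chain rule, since
$$c_q(Y,Y')\le\mathsf I(V_J;V_{J'},Y'\mid J,J',Y)\le c_q(Y)+\mathsf I(V;Y'\mid Y).$$

For (iii), take fresh sets $J,J'$ and draw $V'$ independently from the conditional law of $V$ given $(J,J',V_J,Y)$. Then $V'_J=V_J$, and $(J,J',V',Y)$ has the same law as $(J,J',V,Y)$. Set $Z^\circ=\hat Z(J',V'_{J'},Y)$. In the sequence
$$Z^\circ,\quad Z(V',Y),\quad\hat Z(J,V_J,Y),\quad Z(V,Y),$$
all three consecutive differences have the same $L_2$ norm. This gives the error bound. Finally,
$$\mathsf I(Z^\circ;V\mid Y)\le\mathsf I(V'_{J'};V\mid J,J',Y)=\mathsf I(V'_{J'};V_J\mid J,J',Y)=c_q(Y).\qquad\square$$

Set $\delta=\eta^6$ and $\theta_i=\delta^{-2}/q_i$. For $J$ drawn with $q=q_i$, define
$$A_J=q_i^{-1}V_JV_J^T,\qquad\psi_i(a)=(1-\theta_i/a)_+,\qquad R_i=\psi_i(A),\qquad\hat R_i=\psi_i(A_J),$$
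where $\psi_i(0)=0$.

**Lemma 6.3.** *For each value of $V$,*
$$\sum_i\theta_i\|R_i\|^2\le C\phi(A),\qquad\sum_i\theta_i\,\mathbb E_J\|\hat R_i-R_i\|^2\le C\eta^3\phi(A).$$

*Proof.* The first sum is at most $2\sum_{a_k>2}a_k\le16\phi(A)$, by (6.1).

For the second, fix $i$ and omit it. Let $F$ be the spectral projection of $A$ for eigenvalues above $\delta\theta$, and let $r$ be its rank. Since $\delta\theta\ge2$,
$$\varrho:=\sum_k\min\{(a_k-1)^2/\theta^2,\delta^2\}\ge\delta^2r/4.$$

We have $|\psi(a')-\psi(a)|\le|a'-a|/(a\vee\theta)$. A unit eigenvector $u$ of $A$ with eigenvalue $a$ satisfies $\mathbb E_J\|(A_J-a)u\|^2\le a/q$. Therefore
$$\mathbb E_J\|(\hat R-R)F\|^2\le\sum_{a_k>\delta\theta}\frac{a_k}{q(a_k\vee\theta)^2}\le\delta^2r\le4\varrho.$$

Next, $R(I-F)=0$. The matrix $V_J^T(I-F)V_J$ has diagonal entries at most one. Since $V$ is square, its off-diagonal part $O$ satisfies
$$\mathbb E_J\|O\|^2\le q^2\|V^T(I-F)V-I\|^2=q^2\Big(r+\sum_{a_k\le\delta\theta}(a_k-1)^2\Big)\le\delta^{-4}\varrho.$$
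Let $z_k$ be the right singular vectors of $V_J$, with squared singular values $qa_k'$. Then
$$\|\hat R(I-F)\|^2=\sum_{a_k'>\theta}\frac{\psi(a'_k)^2}{qa'_k}\,z_k^TV_J^T(I-F)V_Jz_k\le\delta^2\big(\|\hat R\|^2+\|\hat R\|\,\|O\|\big).$$

Put $e^2=\mathbb E_J\|\hat R-R\|^2$ and $y=\mathbb E_J\|\hat R\|^2\le2\|R\|^2+2e^2$. We have shown that $e^2\le4\varrho+\delta^2y+\sqrt{y\varrho}$. This implies
$$e^2\le C\big(\varrho/\sqrt\delta+\sqrt\delta\,\|R\|^2\big).$$
To finish, sum over $i$ and use (6.1) together with
$$\sum_i\theta_i\min(z^2/\theta_i^2,\delta^2)\le4\delta\min(z^2,|z|).\qquad\square$$

We also use Talagrand's (1996) transportation inequality, applied conditionally. If $U$ is standard Gaussian and $Y$ is any random element, there is a standard Gaussian $\tilde U$, independent of $Y$, with $\mathbb E\|U-\tilde U\|^2\le2\mathsf I(U;Y)$. Suppose $U$ has $n$ rows, $Z$ and $T$ are functions of $Y$, and $\|T\|_{\rm op}\le1$. It follows that
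$$|\mathbb E\langle U,Z\rangle|\le\sqrt{2\mathsf I(U;Y)\,\mathbb E\|Z\|^2},\qquad\sqrt{\mathbb E\|UT\|^2}\le\sqrt{n\mathbb E\|T\|^2}+\sqrt{2\mathsf I(U;Y)}.\tag{6.4}$$

*Proof of Theorem 6.1.* We construct a low-rank matrix $A^\sharp\preceq A$ that accounts for the large eigenvalues, and treat $A^\sharp$ and $A-A^\sharp$ separately.

**Step 1: subspaces carrying little information.** Apply Lemma 6.2(iii) to each pair $(R_i,\hat R_i)$ to obtain $R_i^\circ$. When $\theta_i\ge p$, take $R_i^\circ=R_i=0$ instead. Write $\mathcal R_i=(R_k^\circ)_{k\ge i}$. Conditional independence given $V$ and Lemma 6.2(i) yield
$$\mathsf I(\mathcal R_i;V)\le\bar c_i:=\sum_{k\ge i}c_{q_k},\qquad\sum_i\theta_i\bar c_i\le C_\eta\mathcal H.\tag{6.5}$$

Let $P_i$ be the orthogonal projection onto the span of all eigenvectors of $R_k^\circ$, $k\ge i$, with eigenvalue above $1/4$. Its rank $r_i$ is at most $16\sum_{k\ge i}\|R_k^\circ\|^2$. By Lemma 6.3,
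$$\sum_i\theta_i\mathbb Er_i\le C\Phi,\qquad\sum_i\theta_i\mathbb E\|R_i^\circ-R_i\|^2\le C\eta^3\Phi.\tag{6.6}$$
The projections $Q_i=P_i-P_{i+1}$ are mutually orthogonal.

**Step 2: a path of ridge regressions.** Put $b=\theta_0/\eta$. For $\tau\ge b$, let $i=i(\tau)$ be determined by $\theta_i\le\eta\tau<2\theta_i$. Integrals without limits are over $\tau\ge b$. For a unit vector $v$, define
$$\rho_\tau(v)=\eta\sum_{k\ge i}\frac{\|Q_kv\|^2}{\theta_k},\qquad\gamma_\tau(v)=1+2\eta-\eta\int_\tau^\infty\rho_{\tau'}(v)\,d\tau'.$$
Then $\int\rho_\tau(v)\,d\tau\le2\|P_0v\|^2$, so $1\le\gamma_\tau(v)\le1+2\eta$. Both functions are determined by $\mathcal R_i$. With $\Pi=\eta^2\sum_k\theta_kQ_k$, set
$$L_\tau=P_i\Big(\sum_j\gamma_\tau(v_j)v_jv_j^T+\tau I+\Pi\Big)P_i,\qquad M_\tau=AL_\tau^{+},\qquad A^\sharp=AL_b^+A,$$
where $+$ denotes the pseudoinverse.

For a vector $g$, the quantity $g^TAL_\tau^+Ag$ is the maximum of $2w^TAg-w^TL_\tau w$ over the range of $P_i$. The maximizer is $w_\tau=M_\tau^Tg$. As $\tau$ increases, the maximum can only jump downward, and it eventually vanishes. Differentiating between the jumps gives
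$$\int\Big\{\|w_\tau\|^2+\eta\sum_j\rho_\tau(v_j)(v_j^Tw_\tau)^2\Big\}d\tau\le g^TA^\sharp g.\tag{6.7}$$
The variational formula also shows that
$$0\preceq A^\sharp\preceq A^2(A+bI)^{-1},\qquad\operatorname{rank}A^\sharp\le r_0.\tag{6.8}$$
Both $\operatorname{tr}A^\sharp$ and $\operatorname{tr}(AP_0)$ are at most $\sum_{k\le r_0}a_k\le2r_0+4\phi(A)$. Their expectations are thus at most $C\Phi$.

Define $\hat L_\tau$ by replacing $\sum_j$ with $q_i^{-1}\sum_{j\in J}$ in $L_\tau$. Put $\hat M_\tau=A_J\hat L_\tau^+$, which is a function of $(J,V_J,\mathcal R_i)$. For $\hat w_\tau=\hat M_\tau^Tg$,
$$\hat L_\tau(\hat w_\tau-w_\tau)=\zeta:=\sum_j\Big(\frac{1_{\{j\in J\}}}{q_i}-1\Big)P_iv_j\big\{v_j^Tg-\gamma_\tau(v_j)v_j^Tw_\tau\big\}.$$
On the range of $P_i$ we have $\hat L_\tau\succeq\tau I+\Pi$, so
$$\tau\|\hat w_\tau-w_\tau\|^2\le\zeta^T\hat L_\tau^+\zeta\le\zeta^T\Pi^+\zeta.$$
Under $\mathbb E_J$, the summands of $\zeta$ are independent and centered. Also $v^TP_i\Pi^+P_iv=\eta^{-3}\rho_\tau(v)$ and $q_i\tau\ge\eta^{-13}$. Hence
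$$\mathbb E_J\|\hat w_\tau-w_\tau\|^2\le C\eta^{10}\sum_j\rho_\tau(v_j)\big\{(v_j^Tg)^2+(v_j^Tw_\tau)^2\big\}.$$
By (6.7),
$$\int\mathbb E_J\|(\hat M_\tau-M_\tau)^Tg\|^2d\tau\le C\eta^3\Big\{\sum_j\|P_0v_j\|^2(v_j^Tg)^2+g^TA^\sharp g\Big\}.\tag{6.9}$$

**Step 3: the path captures the large eigenvalues.** Let $\ell_1(\tau)\ge\ell_2(\tau)\ge\cdots$ be the eigenvalues of $P_iM_\tau$ on the range of $P_i$. They are the generalized eigenvalues of the pair $(P_iAP_i,L_\tau)$, so they lie in $[0,1]$. We claim that
$$\mathcal L:=\mathbb E\int\sum_k\ell_k(\tau)^2d\tau\ge\mathbb E\sum_{a_k>2}\frac{a_k^2}{a_k+b}-C\eta\Phi.\tag{6.10}$$

Let $F$ now be the spectral projection of $A$ for eigenvalues above $2\theta_i$. On its range, $R_i\succeq\frac12I$. Expanding $\|R_i^\circ-R_i\|^2$ in the two eigenbases gives $\|(I-P_i)F\|^2\le16\|R_i^\circ-R_i\|^2$.

Let $m_1$ count the eigenvalues of $F(I-P_i)F$ above $\eta$, and let $m_2$ count those of $\Pi$ above $\eta\tau$. By (6.6),
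$$\mathbb E\int m_1\,d\tau\le\frac{16}{\eta^2}\sum_i\theta_i\mathbb E\|R_i^\circ-R_i\|^2\le C\eta\Phi,\qquad\mathbb E\int m_2\,d\tau\le\frac{\mathbb E\operatorname{tr}\Pi}\eta\le C\eta\Phi.$$

Write $\mu_k(\cdot)$ for the $k$th largest eigenvalue, taken to be zero beyond the dimension. We have $FP_iF\succeq(1-\eta)(F-E)$ for a projection $E$ of rank $m_1$. Thus
$$\mu_k(P_iAP_i)\ge\mu_k(A^{1/2}FP_iFA^{1/2})\ge(1-\eta)\mu_{k+m_1}(AF).$$
On a subspace of codimension at most $m_2$, the form $L_\tau$ is at most $(1+2\eta)(P_iAP_i+\tau I)$. The min–max principle now gives
$$\sum_k\ell_k(\tau)^2\ge(1-6\eta)\sum_{a_k>2\eta\tau}\frac{a_k^2}{(a_k+\tau)^2}-m_1-m_2.$$
The claim follows because
$$\int\frac{a^2\,1_{\{a>2\eta\tau\}}}{(a+\tau)^2}\,d\tau\ge\frac{a^2}{a+b}-2\eta a.$$

**Step 4: the contribution of $A^\sharp$.** We show that
$$\mathbb E\langle A^\sharp,W\rangle\ge\mathcal L-C\eta\Phi-C_\eta\mathcal H/n.\tag{6.11}$$
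By (6.7) and Schur's inequality, $\mathbb E\operatorname{tr}A^\sharp\ge\mathbb E\int\|M_\tau\|^2d\tau\ge\mathcal L$. We may therefore assume that $\mathbb E\langle A^\sharp,W\rangle\le\mathbb E\operatorname{tr}A^\sharp$.

Take a standard Gaussian matrix $G'$ independent of everything so far. The matrices $U=(G+G')/\sqrt2$ and $U'=(G-G')/\sqrt2$ are independent and standard Gaussian. Put $\Phi'=\Phi+\mathcal H/n$ and
$$e_\tau^2=\mathbb E\|\hat M_\tau-M_\tau\|^2,\qquad f_\tau^2=\mathbb E\|U'(\hat M_\tau-M_\tau)\|^2,\qquad h_\tau^2=\mathbb E\|U'M_\tau\|^2.$$
The Donsker–Varadhan inequality gives
$$\tfrac14\mathbb E(\|U'v_j\|^2-4n)_+\le\mathsf H(v_j)+\log\mathbb Ee^{(\chi_n^2-4n)_+/4}\le\mathsf H(v_j)+e^{-n/2}.$$
Consequently $\mathbb E\sum_j\|P_0v_j\|^2\|U'v_j\|^2\le4n\mathbb E\operatorname{tr}(AP_0)+4\mathcal H$. Our assumption gives $\mathbb E\langle A^\sharp,U'^TU'\rangle\le n\mathbb E\operatorname{tr}A^\sharp$. Summing (6.7) and (6.9) over an orthonormal basis, or over the rows of $U'$, we obtain
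$$\int e_\tau^2d\tau\le C\eta^3\Phi',\qquad\int f_\tau^2d\tau\le C\eta^3n\Phi',\qquad\int h_\tau^2d\tau\le Cn\Phi'.\tag{6.12}$$

Fix $\tau$ and write $M=M_\tau$. Apply Lemma 6.2(iii) to $(M,\hat M_\tau)$ with side information $\mathcal R_i$. This gives $M^\circ$ within $L_2$ distance $3e_\tau$ of $M$. By (6.5) and Lemma 6.2(ii), the pair $Y=(\mathcal R_i,M^\circ)$ satisfies $\mathsf I(Y;V)\le3\bar c_i$. Given $V$, it is independent of $(G,G')$.

Apply the lemma again, to $(U'M,U'\hat M_\tau)$ with side information $(U',Y)$. This gives $Z^\circ$ within $L_2$ distance $3f_\tau$ of $U'M$. Since $U$ and $U'$ are independent,
$$\mathsf I(U;U',Y,Z^\circ)\le\mathsf I(V;Y)+c_{q_i}(U',Y)\le\iota_\tau:=6\bar c_i+c_{q_i}(U').$$
Also $\mathsf I(G;Y)\le\iota_\tau$. Lemma 6.2(i) and (6.5) show that $\int\iota_\tau\,d\tau\le C_\eta\mathcal H$.

Let $T$ be the nearest point to $M^\circ$ in the set $\{T=P_iTP_i:\|T\|_{\rm op}\le1\}$. It is a function of $Y$. If $(u_k)$ is a real Schur basis of $P_iM$ on the range of $P_i$, then $T_0=\sum_k\ell_ku_ku_k^T$ belongs to this set and $2\langle M,T_0\rangle-\|T_0\|^2=\sum_k\ell_k^2$. Comparing $T$ with $T_0$ gives
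$$2\langle M,T\rangle-\|T\|^2\ge\sum_k\ell_k^2-4\sqrt{r_i}\,\|M-M^\circ\|.\tag{6.13}$$

As $G'$ is independent of $(G,M,T)$,
$$\mathbb E\langle GT,GM\rangle=n\mathbb E\langle T,M\rangle+2\mathbb E\langle UT,U'M\rangle.$$
Write $U'M=Z^\circ+(U'M-Z^\circ)$. By (6.4) and the Cauchy–Schwarz inequality,
$$|\mathbb E\langle UT,U'M\rangle|\le\sqrt{2\iota_\tau}\,(h_\tau+3f_\tau)+3f_\tau\big(\sqrt{n\mathbb Er_i}+\sqrt{2\iota_\tau}\big).$$
Now use $\|GM\|^2\ge2\langle GT,GM\rangle-\|GT\|^2$, bound the last term by (6.4), and insert (6.13). The result is
$$\mathbb E\|GM_\tau\|^2\ge n\mathbb E\sum_k\ell_k^2-C\Big\{\sqrt{n\mathbb Er_i}\,\big(\sqrt n\,e_\tau+f_\tau+\sqrt{\iota_\tau}\big)+\sqrt{\iota_\tau}\,(h_\tau+f_\tau)+\iota_\tau\Big\}.$$

This inequality no longer involves the auxiliary variables, so we may integrate it in $\tau$. By (6.6), $\int\mathbb Er_i\,d\tau\le C\Phi/\eta$. With (6.12) and the Cauchy–Schwarz inequality, the integral of the expression in braces is at most
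$$C\eta n\Phi'+C_\eta\sqrt{n\Phi'\mathcal H}+C_\eta\mathcal H\le C\eta n\Phi+C_\eta\mathcal H.$$
Since $\int\|GM_\tau\|^2d\tau\le n\langle A^\sharp,W\rangle$ by (6.7), this proves (6.11).

**Step 5: the remainder.** Let $\Gamma=\min(A-A^\sharp,b)-I$, where the minimum is applied to the eigenvalues. By (6.8), with $a_k=0$ for $k>p$,
$$\max\Big\{a_{k+r_0},\frac{ba_k}{a_k+b}\Big\}\le\mu_k(A-A^\sharp)\le a_k.$$
For the trace, use the second lower bound when $a_k>2$ and the first otherwise. For the norm, use the first lower bound, the upper bound and (6.1). This gives
$$\operatorname{tr}\Gamma\ge-\sum_{a_k>2}\frac{a_k^2}{a_k+b}-2r_0,\qquad\|\Gamma\|^2\le8b\phi(A)+r_0.$$

For a fixed matrix $\Gamma\succeq-I$ and $0<t\le1/4$, the Gaussian moment generating function gives
$$\log\mathbb E\exp\{tn\langle\Gamma,I-W\rangle\}\le2nt^2\|\Gamma\|^2.$$
Our random $\Gamma$ satisfies $\mathsf I(G;\Gamma)\le\mathsf H(V)\le\mathcal H$. The Donsker–Varadhan inequality with $t=\eta/b$ therefore yields
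$$\mathbb E\langle\Gamma,W\rangle\ge\mathbb E\operatorname{tr}\Gamma-C\eta\Phi-C_\eta\mathcal H/n.$$
Finally, $A-I\succeq A^\sharp+\Gamma$ and $\mathbb Er_0\le C\Phi/\theta_0\le C\eta\Phi$. Adding (6.11) and using (6.10), the sums over $a_k>2$ cancel, and the theorem follows. $\square$

### 6.5. The set $\mathcal T_2$

Fix $0<\eta\le1/10$ and assume $n\ge44\eta^{-2}\log p$. For a sufficiently large $C_\eta$, put
$$\Delta_D=\eta(\mathcal K_D+\mathcal K_{D^*})+C_\eta(|D|+|D^*|+1)\frac{\log p}n.$$
Decompose $A_D-I=\Gamma'_D+\Gamma_D$, where $\Gamma_D=(A_D-2I)_+$. By (6.1),
$$\|\Gamma'_D\|_{\rm op}\le1,\qquad\|\Gamma_D'\|^2\le4\mathcal K_D,\qquad\operatorname{tr}\Gamma_D\le4\mathcal K_D.\tag{6.14}$$

#### 6.5.1. Gaussian data

**Lemma 6.4.** *Let $W=G^TG/n$ with $G$ standard Gaussian. For a universal constant $C_1$, the convex function $Z(W)=\max_{D\in\mathcal D}(\xi_D(W)-C_1\Delta_D)_+$ satisfies $\mathbb EZ(W)\le Cp^{-7}/(\eta n)$.*

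*Proof.* Let $D'$ maximize $\xi_D(W)-C\eta\mathcal K_D-2C_\eta|D|\log p/n$, with the constants of Theorem 6.1. Compare the law of its $j$th parent set with the probability weights proportional to $p^{-2|S|}$. This gives
$$\mathsf H(S_j')\le2\mathbb E|S_j'|\log p+1/p.$$
Apply Theorem 6.1 with $v_j=v_{j,S_j'}$. Since $\mathbb E\langle A_{D^*}-I,W\rangle=0$, the maximum has expectation at most $2C_\eta/n$. It is also bounded below by its deterministic value at $D^*$. Markov's inequality shows that, with probability at least $3/4$, $\xi_D(W)\le C\Delta_D$ for all $D$.

For a fixed symmetric matrix $\Gamma$, Bernstein's inequality gives
$$\mathbb P\Big(|\langle\Gamma,W-I\rangle|>C\|\Gamma\|\sqrt{t/n}+C\|\Gamma\|_{\rm op}\,t/n\Big)\le2e^{-t}.$$
Apply this to each $\Gamma'_D$ with $t=(3|D|+25)\log p$, and to $\Gamma_{D^*}$ with $t=25\log p$. Since $\sum_Dp^{-3|D|}\le e^{1/p}$, outside an event of probability $p^{-22}$ we have
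$$|\xi_D(W)-\langle\Gamma_D,I-W\rangle|\le C\Delta_D\quad\text{for all }D.\tag{6.15}$$

Thus, with probability at least $1/2$, $\langle\Gamma_D,I-W\rangle\le C\Delta_D$ for all $D$. On that event the function
$$G\mapsto\max_{D:\Gamma_D\ne0}\frac{\sqrt{n(\operatorname{tr}\Gamma_D-C\Delta_D)_+}-\|G\Gamma_D^{1/2}\|}{\sqrt{\operatorname{tr}\Gamma_D}}$$
is nonpositive. It is $1$-Lipschitz, so it exceeds $\eta\sqrt n$ with probability at most $e^{-\eta^2n/2}\le p^{-22}$. When it does not,
$$\langle\Gamma_D,I-W\rangle\le C\Delta_D+2\eta\operatorname{tr}\Gamma_D\quad\text{for all }D.$$
With (6.14) and (6.15), this proves $\mathbb P(Z(W)>0)\le p^{-20}$ for a suitable $C_1\ge1$.

Finally, (6.1) gives $\|A_D-I\|^2\le4p\mathcal K_D$, so that $Z(W)\le2p\|W-I\|^2/\eta$. Since $\mathbb E\|W-I\|^4\le Cp^4/n^2$, the Cauchy–Schwarz inequality completes the proof. $\square$

#### 6.5.2. Sub-Gaussian data

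Write $z\le_{\rm cx}z'$ if $\mathbb Ef(z)\le\mathbb Ef(z')$ for every convex $f$, and let $g\sim\mathcal N(0,I)$. We use the following two results.

* **van Handel (2025, Theorem 1.1).** If $z$ is centered and $\mathbb P(|u^Tz|>t)\le2e^{-t^2/2}$ for all unit vectors $u$ and all $t\ge0$, then $z\le_{\rm cx}c_*g$ for a universal constant $c_*$.
* **Hua, Song and Tudose (2026, Sections 3–4).** If $z$ is finitely supported and $z\le_{\rm cx}g/2$, then $z$ and $g$ can be coupled so that $\mathbb E(g\mid z)=z$ and the conditional law of $g$ given $z$ has a log-concave density relative to $\mathcal N(0,I)$.

**Lemma 6.5.** *If $z\le_{\rm cx}g/2$, there is a matrix function $\Psi(z)$ with $0\preceq\Psi(z)\preceq I$ such that*
$$\mathbb Ef(zz^T+\Psi(z))\le\mathbb Ef(gg^T)$$
*for every convex Lipschitz function $f$. In particular, $\mathbb E(zz^T+\Psi(z))=I$.*

*Proof.* For finitely supported $z$, take the coupling above and put $\Psi(z)=\operatorname{Cov}(g\mid z)$. The inequality of Brascamp and Lieb (1976) gives $\Psi(z)\preceq I$. Since $zz^T+\Psi(z)=\mathbb E(gg^T\mid z)$, Jensen's inequality applies.

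In general, let $z_m=\mathbb E(z\mid\mathcal F_m)$, where the finite $\sigma$-fields $\mathcal F_m$ increase to $\sigma(z)$. Then $z_m\le_{\rm cx}g/2$ and $z_mz_m^T\to zz^T$ in $L_2$. The corresponding matrices $\Psi_m(z_m)$ have a subsequence converging weakly in $L_2$ to some $\Psi(z)$ with $0\preceq\Psi(z)\preceq I$. The functional $Y\mapsto\mathbb Ef(Y)$ is convex and continuous on $L_2$, hence weakly lower semicontinuous. The inequality thus passes to the limit. Taking $f$ linear gives the last assertion. $\square$

**Theorem 6.2.** *Assume Condition 3.1 and let $0<\delta_0<1$. If $\log p/n$ is sufficiently small in terms of $\kappa$ and $\delta_0$, then $\mathbb P(\mathcal T_2)\ge1-p^{-6}$ with $\lambda_2^2=C_{\kappa,\delta_0}\log p/n$.*

*Proof.* Put $\kappa_1=2c_*\kappa$, and let $z_1,\dots,z_n$ be the rows of $X\Sigma_0^{-1/2}/\kappa_1$. They satisfy the hypothesis of Lemma 6.5. Define
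$$\tilde W=\frac1n\sum_l\{z_lz_l^T+\Psi(z_l)\},\qquad E_n=\frac1n\sum_l\{\Psi(z_l)-\mathbb E\Psi(z_l)\}.$$
Then $W_X-I=\kappa_1^2(\tilde W-I-E_n)$. As $\xi_D(I)=0$,
$$\xi_D(W_X)=\kappa_1^2\{\xi_D(\tilde W)-\xi_D(E_n)\}.$$

Applying Lemma 6.5 to one summand at a time gives $\mathbb EZ(\tilde W)\le\mathbb EZ(W)$. By Lemma 6.4 and Markov's inequality, $\xi_D(\tilde W)\le C\Delta_D$ for all $D$, except with probability $p^{-7}$.

The matrix Hoeffding inequality [Tropp (2012, Theorem 1.3)] gives $\mathbb P(\|E_n\|_{\rm op}\ge t)\le2pe^{-nt^2/8}$. Thus $\|E_n\|_{\rm op}\le C\sqrt{\log p/n}\le C\eta$, except with probability $p^{-7}$.

The graphs $D$ and $D^*$ have different parent sets at no more than $|D|+|D^*|$ nodes. Hence $A_D-A_{D^*}$ has rank at most $m=2(|D|+|D^*|)$. Its matrix sign has operator norm at most one and Frobenius norm at most $\sqrt m$. Pairing $A_D-A_{D^*}$ with its sign and using (6.14) bounds its nuclear norm, and we get
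$$|\xi_D(E_n)|\le\|E_n\|_{\rm op}\Big\{2\sqrt m\big(\sqrt{\mathcal K_D}+\sqrt{\mathcal K_{D^*}}\big)+4\mathcal K_D+4\mathcal K_{D^*}\Big\}\le C\Delta_D.$$

Consequently $\xi_D(W_X)\le C\kappa_1^2\Delta_D$ for all $D$. Choose $\eta$ so that $C\kappa_1^2\eta\le\delta_0$. For $D\ne D^*$ we have $|D|+|D^*|+1\le2(|D|+|D^*|)$. For $D=D^*$ the inequality defining $\mathcal T_2$ is trivial. $\square$

### 6.6. Collecting the results

Take $\delta_0=\varepsilon/5$. For small $\alpha$, (6.3) and Theorem 6.2 give $\mathbb P(\mathcal T_1\cap\mathcal T_2)\ge1-p^{-5}$, and $\lambda_1\sqrt{d+1}\le1/4$. For large $C_0$, Lemma 6.1 then proves (3.1), (3.2) and Corollary 3.1.

On $\mathcal T_1$ we have $\nu_n\le p\lambda_1^2\le C_0p\log p/n$, which also covers $t\ge\log p$. For $1\le t\le\log p$, Bernstein's inequality shows that each summand of $\nu_n$ has $L_t$ norm at most $C_\kappa t/n$. The triangle and Markov inequalities give $\mathbb P(\nu_n>eC_\kappa pt/n)\le e^{-t}$. This completes the proof of Theorem 3.1. $\square$

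### 6.7. Proofs for Section 4

*Proof of Proposition 4.1.* Fix a small $\gamma>0$. Since the law is not sub-Gaussian, there are arbitrarily large $n$ with $\mathbb P(|X_{11}|>\sqrt n)\ge e^{-\gamma n}$. For these $n$, take $p=\lceil e^{2\gamma n}\rceil$. With probability tending to one, at least two entries of the first row exceed $\sqrt n$ in absolute value. Let $j$ and $k$ be the first two such columns.

The other rows are independent of this choice. They contribute $n+o_{\mathbb P}(n)$ to each squared column norm and $o_{\mathbb P}(n)$ to the inner product. The squared empirical correlation of the two columns is therefore at least $1/4-o_{\mathbb P}(1)$.

With probability tending to one, the edge $k\to j$ thus lowers the unpenalized criterion by more than $1/5$. Choose $\gamma$ with $3\gamma\le\alpha$ and $3C_0\gamma<1/5$. Then the empty graph does not minimize (2.1). This contradicts (3.1), since $\mathcal O_\lambda=0$. $\square$

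*Proof of Proposition 4.2.* Fix an order and take a prior with independent parameters at the nodes. By the chain rule, the Bayes Kullback–Leibler risk is at least the sum over nodes of the Bayes risks for the conditional laws, each with the other parameters known. We bound each term below through squared Hellinger distance.

For the empty graph with variances uniform on $\{1,1+n^{-1/2}\}$, the two-point bound gives $c/n$ per node, and hence $cp/n$ in total. This settles the cases where $s=0$ or $p$ is bounded by a universal constant.

Otherwise, put $k=\min(d,s)$. Take $\lceil p/2\rceil$ independent standard Gaussian roots and $\lfloor s/k\rfloor$ children with unit error variances, leaving any other nodes isolated. The Varshamov–Gilbert bound gives at least $\exp(ck\log p)$ sets of $k$ roots with pairwise symmetric differences at least $k/2$.

Each child independently picks one of these sets as its parents, with all weights equal to $a$, where $a^2=c'\log p/n$. For two choices at one child, the single-observation squared Hellinger distance is at least $cka^2$, and the $n$-sample Kullback–Leibler divergence is at most $nka^2$. For small $c'$, Fano's inequality gives a risk of at least $ck\log p/n$ per child, and hence $cs\log p/n$ in total. The larger of the two bounds proves the proposition. $\square$
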